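# Oscillated low energy neutrino fluxes from stopped muons in the Earth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the fluxes of all six neutrino species from cosmic ray muons stopped in the Earth, including three-flavor oscillations, matter effects and muon polarization. For uniform matter the result has a closed form at any detector depth. For a layered Earth we prove a bound on the error of this formula. Oscillations add a term that is nearly independent of the depth. At a depth of 1000 m and for 13 MeV $\le E\le$ 53 MeV, they multiply the $\nu_e$, $\bar\nu_e$, $\nu_\mu$ and $\bar\nu_\mu$ fluxes from muon decay by 0.81, 0.97, 0.73 and 0.57, up to small terms that depend on the CP phase. They also generate $\nu_\tau$ and $\bar\nu_\tau$ fluxes of 0.014 and 0.019 cm$^{-2}$s$^{-1}$. Within the adopted source model, the error of each flux is below 3.5% of the three-flavor sum. In addition, we find a CP-odd term that survives the baseline integration, and an exact sum rule for the polarization correction.

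## I. INTRODUCTION

Atmospheric neutrinos below 100 MeV are a background in searches for dark matter and for the diffuse supernova neutrinos, of which Super-Kamiokande has now reported an indication [1]. Some of them are made in the ground, where cosmic ray muons stop and then decay or are captured. Guo [2] calculated this component. For a detector 1000 m deep, the $\nu_e$, $\bar\nu_e$, $\nu_\mu$ and $\bar\nu_\mu$ fluxes between 13 and 53 MeV were found to be 10.8%, 6.3%, 3.7% and 6.2% of the atmospheric ones, and 1.4 times larger near the surface. That calculation assumed isotropic emission and left oscillations open.

Stopped muons have since entered several simulations. Zhuang, Strigari and Lang [3] added them to a CORSIKA calculation. Cheng, Li and Wen [4] included them in the three-dimensional Honda framework, which gives fluxes before oscillation for detectors on the surface. The closest work is that of Blanco-Mas, de Gouvêa and Martínez-Soler [5]. They included muon decay at rest in a FLUKA simulation with a 1 km overburden and oscillated their total flux numerically. Peres and Smirnov [6] studied analytically the oscillations of low energy neutrinos made in the air.

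To our knowledge, none of these works gives the oscillated stopped-muon component as a function of depth and mixing parameters. Its baselines run from the detector depth to the Earth's diameter, and both oscillation lengths lie inside this range. The oscillations can therefore be neither dropped nor fully averaged. Here we obtain this component analytically, with a controlled error. No simulation is used.

In Sec. II we find the distribution of baselines. Sec. III gives the spectra from a polarized stopped muon. In Sec. IV we derive the closed formula and bound the effect of the Earth's layers. The fluxes are presented in Sec. V, and Sec. VI contains our conclusions.

## II. DISTRIBUTION OF BASELINES

We adopt the source model of Ref. [2]. Muons stop uniformly over a sphere of radius $R=6371$ km, mostly in the top 30 m, at the rates
$$J_+=0.0093\ {\rm cm^{-2}s^{-1}},\qquad J_-=0.00737\ {\rm cm^{-2}s^{-1}} .$$
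We use the same normalized distribution of stop depths $x$ for both charges, and write $\langle\cdots\rangle$ for the average over it.

Consider a source layer of radius $a=R-x$ and a detector at radius $b=R-d$. A source at central angle $\vartheta$ lies at a distance $r$ given by $r^2=a^2+b^2-2ab\cos\vartheta$. Hence $r\,dr=ab\sin\vartheta\,d\vartheta$, and a ring of sources has the weight
$$\frac{2\pi a^2\sin\vartheta\,d\vartheta}{4\pi r^2}=\frac{a}{2b}\frac{dr}{r},\qquad r_-\equiv|a-b|\le r\le r_+\equiv a+b. \tag{1}$$
Every decade of baseline contributes equally. Such shell integrals are familiar from geoneutrinos [7]. Without oscillations, the factor converting the muon flux into a neutrino flux is
$$A(d)=\Big\langle\frac{a}{2b}\ln\frac{r_+}{r_-}\Big\rangle . \tag{2}$$
For $d=1000$ m we may set $x=0$, which gives $A=4.727$. Sources within 200 km supply 56.1% of this value, in agreement with Ref. [2]. For $d<30$ m we take $A=6.62$ from that work.

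Let $\psi$ be the angle between the neutrino direction and the downward vertical at the source. Then $\cos\psi=(a^2-b^2+r^2)/2ar$, and
$$\frac{a}{2b}\int_{r_-}^{r_+}\frac{dr}{r}\cos\psi=\frac1{4b}\int_{r_-}^{r_+}\Big(1+\frac{a^2-b^2}{r^2}\Big)dr=\begin{cases}1,&a>b,\\0,&a<b.\end{cases} \tag{3}$$
This is Gauss's solid angle identity. It will fix the effect of polarization.

## III. NEUTRINO SPECTRA FROM A STOPPED MUON

Cosmic ray muons are polarized [8], and this has long been included for decays in flight [9]. On average, a descending $\mu^+$ has its spin up and a $\mu^-$ has its spin down. We denote by $p_+$ and $p_-$ the mean polarizations along these directions at the time of decay, and assume symmetry about the vertical.

A decay emits flavor $\alpha$ with the distribution $(f_\alpha+p_\pm g_\alpha\cos\psi)/4\pi$, where [10]
$$f_e=g_e=\frac{24}{m_\mu}y^2(1-y),\qquad f_\mu=\frac{4}{m_\mu}y^2(3-2y),\qquad g_\mu=\frac{4}{m_\mu}y^2(1-2y), \tag{4}$$
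and $y=2E/m_\mu\le1$. A stopped $\mu^-$ decays with probability $D$. Otherwise it is captured and emits a $\nu_\mu$ with a spectrum $f_{\rm cap}$ reaching 95 MeV. Following Ref. [2], we set $D=0.70$ and neglect binding corrections to the decay spectra. The emission rates per unit area and energy are
$$\begin{aligned}\nu:&\quad q_e=J_+f_e, &q_\mu&=J_-[Df_\mu+(1-D)f_{\rm cap}],\\ \bar\nu:&\quad q_e=J_-Df_e, &q_\mu&=J_+f_\mu,\end{aligned} \tag{5}$$
with $q_\tau=0$. The dipole rates $\tilde q_\alpha$ follow by replacing $f_\alpha$ with $p_\pm g_\alpha$ in the decay terms. We treat capture as isotropic.

Let $P_{\alpha\beta}(r)$ be the probability of $\nu_\alpha\to\nu_\beta$. In a spherically symmetric Earth, Eq. (1) gives
$$\frac{d\phi_\beta}{dE}=A(d)\,q_\beta+\sum_\alpha q_\alpha\langle B_{\alpha\beta}\rangle+\sum_\alpha\tilde q_\alpha\langle G_{\alpha\beta}\rangle, \tag{6}$$
where
$$B_{\alpha\beta}=\frac a{2b}\int_{r_-}^{r_+}\frac{dr}r\,(P_{\alpha\beta}-\delta_{\alpha\beta}),\qquad G_{\alpha\beta}=\frac a{2b}\int_{r_-}^{r_+}\frac{dr}r\cos\psi\,P_{\alpha\beta}. \tag{7}$$
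The first term of Eq. (6) is the result of Ref. [2]. Unitarity and Eq. (3) imply
$$\sum_\beta B_{\alpha\beta}=0,\qquad \sum_\beta\langle G_{\alpha\beta}\rangle=F(d), \tag{8}$$
where $F(d)$ is the fraction of muons stopping above the detector. Polarization thus adds exactly $F(d)\sum_\alpha\tilde q_\alpha$ to the flavor-summed flux, whatever the mixing parameters and the density profile.

## IV. NEUTRINO OSCILLATIONS IN THE EARTH

The Hamiltonian is $H=H_{\rm vac}+V\Pi_e$, where $\Pi_e$ projects on the electron flavor [11]. The potential is $V=\pm3.87\times10^{-4}\,n$ km$^{-1}$, with the electron density $n$ in mol/cm$^3$. Upper signs refer to neutrinos. For antineutrinos the CP phase $\delta$ is also reversed.

We use the rounded values [12]
$$s_{12}^2=0.308,\quad s_{13}^2=0.022,\quad \Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2,\quad \tfrac12|\Delta m^2_{31}+\Delta m^2_{32}|=2.5\times10^{-3}\,{\rm eV}^2,$$
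where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The two wave numbers $\Delta m^2/2E$ are then $k_s=0.190/E$ and $k_a=6.33/E$. In all numerical formulas $E$ is in MeV and lengths are in km.

### A. Uniform matter

Let $U$ and $\lambda_i$ be the eigenvector matrix and eigenvalues of $H$ at the crust density $n_0=1.35$. Define $k_{ij}=\lambda_i-\lambda_j$ and $W^{ij}_{\alpha\beta}=U^*_{\alpha i}U_{\beta i}U_{\alpha j}U^*_{\beta j}$. Then
$$P_{\alpha\beta}=\delta_{\alpha\beta}+2\sum_{i>j}{\rm Re}\big[W^{ij}_{\alpha\beta}(e^{-ik_{ij}r}-1)\big]. \tag{9}$$
With ${\rm Ein}(z)=\int_0^z(1-e^{-t})\,dt/t$, Eq. (7) integrates to
$$B_{\alpha\beta}=-\frac ab\sum_{i>j}{\rm Re}\Big\{W^{ij}_{\alpha\beta}\big[{\rm Ein}(ik_{ij}r_+)-{\rm Ein}(ik_{ij}r_-)\big]\Big\}. \tag{10}$$
For $a>b$, the matrix $G_{\alpha\beta}$ is Eq. (9) with each $e^{-ikr}$ replaced by
$$\frac1{4b}\Big[\frac{i\,e^{-ikr}}k-(a^2-b^2)\frac{E_2(ikr)}r\Big]_{r_-}^{r_+}, \tag{11}$$
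where $E_m(z)=\int_1^\infty e^{-zt}t^{-m}dt$. Both results are exact. If the stop rate varies over the Earth, Eq. (10) applies ring by ring, with $r_\pm$ replaced by the limits of each ring.

### B. Dependence on the detector depth

Split a state produced as $\nu_\alpha$ into its $\nu_\alpha$ component and the orthogonal part $\chi$. The diagonal blocks of $H$ conserve the norm of $\chi$, so along the path
$$\frac{d\|\chi\|}{ds}\le\|(1-\Pi_\alpha)H\nu_\alpha\| .$$
The right side does not contain $V$. It is the standard deviation of $H_{\rm vac}$ in the state $\nu_\alpha$, so it is at most half the spectral range, $h=3.22/E$. For any density profile, therefore,
$$|P_{\alpha\beta}(r)-\delta_{\alpha\beta}|\le1-P_{\alpha\alpha}(r)\le(hr)^2 . \tag{12}$$
Replacing $r_-$ by zero thus changes $B_{\alpha\beta}$ by at most $(a/b)(hr_-)^2/4$. For $d=1$ km this is 0.015 at 13 MeV and 0.001 at 53 MeV.

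At the upper limit we use
$${\rm Ein}(it)=\gamma+\ln|t|+\frac{i\pi}2\,{\rm sgn}\,t+E_1(it),\qquad |E_1(it)|=\Big|\int_0^\infty\frac{e^{-v}dv}{v+it}\Big|\le\frac1{|t|},$$
where $\gamma$ is Euler's constant. Since $|W^{ij}_{\alpha\beta}|\le1/4$, dropping $E_1$ costs less than 0.007 for $E\le53$ MeV. Up to these errors and terms of relative order $d/R$,
$$\boxed{\,B_{\alpha\beta}=-\sum_{i>j}\Big[\big(\gamma+\ln 2R|k_{ij}|\big)\,{\rm Re}\,W^{ij}_{\alpha\beta}-\frac\pi2\,{\rm sgn}(k_{ij})\,{\rm Im}\,W^{ij}_{\alpha\beta}\Big].\,} \tag{13}$$
Neither $d$ nor $x$ appears. Oscillations therefore add the same flux at a surface detector and at one 1 km deep, and the $\nu_\tau$ flux from isotropic emission is independent of depth. In the same limit, $|k|d\ll1\ll|k|R$, expression (11) tends to $1/2$. Hence
$$G_{\alpha\beta}\simeq\tfrac12(\delta_{\alpha\beta}+\bar P_{\alpha\beta}),\qquad \bar P_{\alpha\beta}=\sum_i|U_{\alpha i}U_{\beta i}|^2 .$$

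The CP-odd part is especially simple. Unitarity gives ${\rm Im}\,W^{21}_{\mu e}={\rm Im}\,W^{32}_{\mu e}=-{\rm Im}\,W^{31}_{\mu e}\equiv-\mathcal J$, where $\mathcal J$ is the Jarlskog invariant [13] in matter. Since $k_{21}>0$ and $k_{31}$, $k_{32}$ have the same sign,
$$B_{\mu e}-B_{e\mu}=-\pi\mathcal J \tag{14}$$
for either mass ordering. This term would vanish if the oscillations were fully averaged. It survives because $\int_0^\infty\sin(kr)\,dr/r$ does not depend on $|k|$.

### C. Layered Earth

Long chords cross the mantle and the core. We now bound their effect on the term $\sum_\alpha q_\alpha B_{\alpha\beta}$. Let the source and detector lie in a top layer of density $n_0$, and let $V$ jump by $\Delta V_l$ at deeper radii $R_l$. Continuous profiles follow as a limit.

Let $\kappa_{ij}$ be lower bounds on $|k_{ij}|$ over the range of densities, with $\kappa_{3j}\ge2\kappa_{21}$. Put $Q={\rm diag}(q_e,q_\mu,0)$ and $q=\max(q_e,q_\mu)$, so that $\|Q-q/2\|\le q/2$. A chord with evolution matrix $S$ contributes ${\rm tr}(\Pi_\beta SQS^\dagger)$. We compare it with uniform matter in two steps.

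**Rotations at the boundaries.** In the basis of local eigenstates, $S$ is a product of diagonal phase matrices and one rotation for each boundary crossed. The rotations are generated by $K=U^\dagger dU/dV$.

The angle $\theta_{23}$ and the phase $\delta$ can be removed by a change of basis that commutes with $\Pi_e$. We may therefore take $K$ real and antisymmetric, with $|K_{ij}|=\sqrt{z_iz_j}/|k_{ij}|$ and $z_i=|U_{ei}|^2$. Using $4z_1z_2\le(1-z_3)^2$,
$$\|K\|^2=\sum_{i>j}K_{ij}^2\le\frac{(1-z_3)^2+z_3(1-z_3)}{4\kappa_{21}^2}\le\frac1{4\kappa_{21}^2}.$$
For any unitary conjugate $Q'$ of $Q$, it follows that $\|[K,Q']\|=\|[K,Q'-q/2]\|\le q/2\kappa_{21}$. Replacing one boundary rotation by the identity thus changes the trace by at most $q|\Delta V_l|/2\kappa_{21}$.

Boundary $l$ is crossed twice by each chord longer than $r_l=\sqrt{a^2-R_l^2}+\sqrt{b^2-R_l^2}$. These chords have the total weight $w_l=(a/2b)\ln(r_+/r_l)$. Removing all the rotations therefore changes the flux by at most
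$$\frac q{\kappa_{21}}\sum_l|\Delta V_l|\,w_l . \tag{15}$$

**Phases.** What remains is Eq. (9) with the same $W^{ij}$, but with $k_{ij}r$ replaced by the accumulated phase $\varphi(r)=\bar k(r)\,r$. Here
$$\bar k(r)=k_{ij}+\sum_l\Delta k_l\,\frac{\ell_l(r)}r,$$
where $\ell_l$ is the path length inside radius $R_l$ and $\Delta k_l$ is the jump of the eigenvalue difference there. Since $d\lambda_i/dV=z_i$ lies in $[0,1]$, we have $|\Delta k_l|\le|\Delta V_l|$.

For a chord with impact parameter $\rho<R_l$,
$$\frac{\ell_l}{r}=\frac{2\sqrt{R_l^2-\rho^2}}{\sqrt{a^2-\rho^2}+\sqrt{b^2-\rho^2}} .$$
This ratio rises monotonically from 0 to $u_l=2R_l/r_+$ as $r$ grows. The total variation of $\ln|\bar k|$ is thus at most $\sum_l|\Delta V_l|u_l/\kappa_{ij}$.

Now write $dr/r=d\varphi/\varphi-d\bar k/\bar k$. The integral of $e^{-i\varphi}d\varphi/\varphi$ depends only on its end points, and the lower one is unchanged. Hence
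$$\int_{r_-}^{r_+}\frac{dr}r\big(e^{-i\varphi}-e^{-ik_{ij}r}\big)=\int_{k_{ij}r_+}^{\varphi(r_+)}\frac{e^{-it}}t\,dt-\int e^{-i\varphi}\,\frac{d\bar k}{\bar k}. \tag{16}$$
The first term on the right is a difference of two values of $E_1$, so it is at most $2/\kappa_{ij}r_+$. The second is bounded by the total variation above. In the flux, Eq. (16) is multiplied by $a/2b$ and by a coefficient of modulus $2|U_{\beta i}U_{\beta j}|\,|(U^\dagger QU)_{ij}|\le q/2$.

Adding the two steps, the layered and uniform results differ by at most $\eta q$ for every flavor, where
$$\boxed{\,\eta=\frac1{\kappa_{21}}\sum_l|\Delta V_l|w_l+\frac a{4b}\sum_{i>j}\frac1{\kappa_{ij}}\Big(\sum_l|\Delta V_l|u_l+\frac2{r_+}\Big).\,} \tag{17}$$

We apply this to the PREM profile [14], with its top 15 km replaced by uniform crust. Both $w_l$ and $u_l$ decrease with depth. Moving all density variation up to the top of each region can therefore only increase Eq. (17). Table I lists the resulting steps.

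**TABLE I.** Upper bounds on the total variation of $n$ in each region and on the weights, for $x,d\le2.5$ km.

| Depth range (km) | $\Delta n_l$ | $w_l$ | $u_l$ |
|---|---|---|---|
| 15–400 | 0.45 | 1.39 | 1.00 |
| 400–670 | 0.25 | 0.53 | 0.94 |
| 670–2891 | 0.80 | 0.41 | 0.90 |
| 2891–6371 | 3.40 | 0.089 | 0.55 |

It remains to bound the gaps. For $E\le95$ MeV we have $|V|\le1.21k_s$. Matter changes each gap by at most $|V|$, so we may take $\kappa_{3j}=30k_s$.

After the $\theta_{23}$ and $\theta_{13}$ rotations, the 1–2 block of $H$ has a gap of at least $k_s\sin2\theta_{12}=0.923k_s$. It couples to the third state with strength $|V|s_{13}c_{13}$. An off-diagonal block of norm $e$ shifts each eigenvalue by at most $e^2/g$, where $g$ is the separation between the spectra of the diagonal blocks [15]. Here the shift is below $0.0011k_s$, so we may take $\kappa_{21}=0.92k_s$.

Table I gives $\sum\Delta n_lw_l\le1.39$ and $\sum\Delta n_lu_l\le3.28$. With $|V|/k_s=2.04\times10^{-3}nE$, Eq. (17) becomes
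$$\eta\le0.0053\,E . \tag{18}$$
This holds for both mass orderings and all $\theta_{23}$ and $\delta$. At 33 MeV it is 3.7% of $A(1000\ {\rm m})$.

## V. NEUTRINO FLUXES FROM STOPPED MUONS

In the crust, the third state decouples to good accuracy [6]. The matrix $U$ keeps its vacuum form, with $\theta_{12}$ replaced by $\theta_m$:
$$\sin2\theta_m=\frac{\sin2\theta_{12}}\xi,\qquad \cos2\theta_m=\frac{\cos2\theta_{12}-\epsilon}\xi,\qquad \xi^2=1-2\epsilon\cos2\theta_{12}+\epsilon^2,$$
where $\epsilon=c_{13}^2V/k_s=\pm2.687\times10^{-3}E$. The logarithms in Eq. (13) become
$$L_s=8.369+\ln(\xi/E),\qquad L_a=11.876-\ln E .$$

We use $L_a$ for both the 3–1 and 3–2 pairs, which changes $B$ by at most 0.005. The neglected matter shift of $\theta_{13}$ is below 0.5% and changes $B$ by about 0.002. Together with the errors in Sec. IV B, these simplifications change each element of $B$ by less than 0.03 for $d\le1$ km and $13\le E\le53$.

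Unitarity gives $\sum_{j=1,2}W^{3j}_{\alpha\beta}=|U_{\alpha3}|^2(\delta_{\alpha\beta}-|U_{\beta3}|^2)$. For $\theta_{23}=45^\circ$, Eq. (13) then reads
$$\begin{aligned}B_{ee}&=-X, & B_{\mu e}&=\tfrac12X+Y\cos\delta\mp Z\sin\delta,\\ B_{\mu\mu}&=-M-Y\cos\delta+N\cos^2\delta,\quad & B_{e\mu}&=\tfrac12X+Y\cos\delta\pm Z\sin\delta,\end{aligned} \tag{19}$$
with
$$\begin{aligned}X&=\tfrac14c_{13}^4\sin^22\theta_m\,L_s+s_{13}^2c_{13}^2L_a,\\ Y&=\tfrac18s_{13}c_{13}^2\sin4\theta_m\,L_s,\qquad Z=\tfrac\pi8s_{13}c_{13}^2\sin2\theta_m,\\ M&=\tfrac14\big(s_{13}^2+\tfrac14c_{13}^4\sin^22\theta_m\big)L_s+\tfrac14(1-s_{13}^4)L_a,\\ N&=\tfrac14s_{13}^2\sin^22\theta_m\,L_s .\end{aligned} \tag{20}$$
The $\nu_\tau$ elements follow from Eq. (8). Table II gives the coefficients.

**TABLE II.** The coefficients of Eq. (19), listed as neutrino / antineutrino.

| $E$ (MeV) | $X$ | $Y$ | $Z$ | $M$ | $N$ |
|---|---|---|---|---|---|
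| 13 | 1.412 / 1.354 | 0.069 / 0.079 | 0.053 / 0.052 | 2.661 / 2.647 | 0.028 / 0.027 |
| 23 | 1.299 / 1.208 | 0.059 / 0.075 | 0.054 / 0.051 | 2.490 / 2.468 | 0.026 / 0.023 |
| 33 | 1.231 / 1.110 | 0.051 / 0.072 | 0.054 / 0.051 | 2.383 / 2.353 | 0.024 / 0.021 |
| 43 | 1.182 / 1.036 | 0.044 / 0.071 | 0.055 / 0.050 | 2.305 / 2.269 | 0.023 / 0.020 |
| 53 | 1.144 / 0.975 | 0.039 / 0.070 | 0.055 / 0.049 | 2.243 / 2.201 | 0.022 / 0.019 |

We now integrate the decay neutrinos over 13–53 MeV, with $p_\pm=0$ and $m_\mu/2\simeq53$ MeV. Capture neutrinos are left out of these integrals, and can be added through Eq. (6) for any $f_{\rm cap}$. We apply Boole's rule, with weights $7:32:12:32:7$, to the rows of Table II. The window contains 0.952 of $f_e$ and 0.974 of $f_\mu$.

For example, the spectrum-weighted neutrino values of $X$ are 1.241 for $f_e$ and 1.214 for $f_\mu$. The ratio of emitted $\nu_\mu$ to $\nu_e$ is 0.568. Apart from the $\delta$ terms, the $\nu_e$ conversion factor is then
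$$A-1.241+0.568\times0.607=A-0.896 .$$
The corresponding factors for $\bar\nu_e$, $\nu_\mu$ and $\bar\nu_\mu$ are $A-0.124$, $A-1.263$ and $A-2.019$. Table III shows the fluxes.

**TABLE III.** Fluxes from muon decay for 13–53 MeV and $d=1000$ m, in units of $10^{-2}$ cm$^{-2}$s$^{-1}$. Here $c=\cos\delta$ and $s=\sin\delta$. The last two columns use the $\delta$-independent terms, and "shallow" means $d<30$ m.

| Species | Unoscillated | Oscillated | Ratio | Shallow / deep |
|---|---|---|---|---|
| $\nu_e$ | 4.18 | $3.39+0.024c-0.027s$ | 0.81 | 1.49 |
| $\bar\nu_e$ | 2.32 | $2.26+0.065c+0.046s$ | 0.97 | 1.41 |
| $\nu_\mu$ | 2.38 | $1.74+0.021c+0.048s+0.012c^2$ | 0.73 | 1.55 |
| $\bar\nu_\mu$ | 4.28 | $2.45-0.029c-0.025s+0.019c^2$ | 0.57 | 1.70 |
| $\nu_\tau$ | 0 | $1.43-0.046c-0.021s-0.012c^2$ | – | 1.00 |
| $\bar\nu_\tau$ | 0 | $1.89-0.036c-0.021s-0.019c^2$ | – | 1.00 |

In the units of Table III, the integral of $\eta q$ is below 0.19. Including the simplifications above, each oscillated flux has an error below 0.23, or 3.5% of the three-flavor sum. The changes in five of the six species exceed this bound by a factor of 2.7 or more. The small net change in $\bar\nu_e$ and the $\delta$ terms lie within it, so they are established only for uniform matter.

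The bound is probably generous, since it allows no cancellation between chords. For comparison, raising $n_0$ everywhere to the upper mantle value 1.7 changes $X$ at 33 MeV by only $+0.013$ for neutrinos and $-0.017$ for antineutrinos.

If the percentages of Ref. [2] are read as ratios of integrated fluxes, Table III changes them from 10.8%, 6.3%, 3.7% and 6.2% to about **8.8%, 6.1%, 2.7% and 3.6%**. These values refer to the same unoscillated atmospheric flux and ignore the capture tail in the window. The common shallow-site factor 1.4 splits into values between 1.41 and 1.70. Fully averaged vacuum oscillations would not be adequate: they give a $\nu_e$ ratio of 0.68 instead of 0.81.

The $\bar\nu_e$ flux changes little because disappearance is offset by $\bar\nu_\mu\to\bar\nu_e$, but its spectrum hardens. About 22% of it now comes from $\mu^+$ decay. The unoscillated spectrum vanishes at the end point, whereas Eq. (19) gives
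$$\frac{d\phi_{\bar\nu_e}}{dE}\Big|_{E\to m_\mu/2}=1.7\times10^{-4}\,(1+0.14\cos\delta+0.10\sin\delta)\ {\rm cm^{-2}s^{-1}MeV^{-1}} . \tag{21}$$
This edge is 21% of the unoscillated peak at $d=1000$ m. It cannot be removed by the Earth's layers, because $B_{\mu e}\ge0.40$ there for every $\delta$, while $\eta\le0.29$. The whole $\bar\nu_e$ component yields only of order 0.1 inverse beta decays per year in Super-Kamiokande, so it matters as a background and offers no measurement of $\delta$.

Finally, we restore the polarization. At $d=1000$ m we have $F\simeq1$ and $G_{ee}\simeq0.76$. The $\nu_e$ flux therefore rises by the fraction $0.76\,p_+/(A-0.896)\simeq0.20\,p_+$.

The value of $p_+$ depends on the stopping medium, and we only estimate it. A sea level polarization near 0.3 [8], a mean zenith cosine near 0.8 and a retention near 0.7 in water [16] give $p_+\approx0.17$. This raises the $\nu_e$ flux by about 3%. Negative muons lose almost all their polarization in the atomic cascade.

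## VI. CONCLUSIONS

We have extended the calculation of neutrinos from stopped muons to three-flavor oscillations in matter and to polarized decays. Equations (6), (10) and (11) give the exact flux for uniform matter at any depth, and Eq. (17) bounds the effect of the Earth's layers.

The oscillation term is nearly independent of depth and contains the CP-odd difference $-\pi\mathcal J$. At 1000 m, the $\nu_e$, $\bar\nu_e$, $\nu_\mu$ and $\bar\nu_\mu$ fluxes from muon decay are 0.81, 0.97, 0.73 and 0.57 of their unoscillated values. A quarter of the total flux arrives as $\nu_\tau$ and $\bar\nu_\tau$, and the $\bar\nu_e$ spectrum acquires an edge at 53 MeV.

The error bound covers propagation in a spherical Earth with a uniform source. The absolute normalization is inherited from Ref. [2], and geomagnetic, topographic and ocean effects are not included in the bound. Stop rates from a site-dependent simulation such as Ref. [4] can be inserted into Eq. (10) ring by ring.
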